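\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entropic CLT for smoothed sums]{Entropic CLT for smoothed sums:\\
criterion, exact limit and rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F05, 60E10, 94A17}
\keywords{Central limit theorem, relative entropy, lattice distributions}

\begin{abstract}
We give a necessary and sufficient condition for the entropic central limit
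theorem for sums of independent random vectors perturbed by an arbitrary
noise. We also find the limit of the entropies when the theorem fails and,
for identically distributed summands, the term of order $1/n$.
\end{abstract}

\maketitle

\section{Introduction}

Consider independent random vectors $X_1,X_2,\dots$ in $\R^d$, each with mean
zero and identity covariance matrix, and one more random vector $X$ (the
noise), independent of them. Put
\[
S_n=X_1+\dots+X_n,\qquad Z_n=\frac{X+S_n}{\sqrt n},
\]
and denote by $f$ and $v_k$ the characteristic functions of $X$ and $X_k$.
We assume that
\begin{equation}\label{UI}
\lim_{M\to\infty}\ \sup_n\ \frac1n\sum_{k=1}^n
\E\,|X_k|^2\,1_{\{|X_k|>M\}}=0 .
\end{equation}
This is automatic for identically distributed (i.i.d.) summands, in which case
we write $v=v_k$. It implies Lindeberg's condition, so $Z_n$ converges weakly
to a standard normal vector $Z$, whose density we denote by $\varphi$. The
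problem is to decide when the entropic central limit theorem (CLT) holds, that
is, when $Z_n$ eventually have densities $p_n$ and
\begin{equation}\label{CLT}
D(Z_n\|Z)=\int_{\R^d}p_n\log\frac{p_n}{\varphi}\,dx\ \to\ 0 .
\end{equation}
If $\E|X|^2<\infty$, this means that the entropies
$h(Z_n)=-\int p_n\log p_n\,dx$ tend to $h(Z)$.

For i.i.d.\ summands and $X=0$, Barron \cite{Ba} proved \eqref{CLT} under the
sole assumption that some $D(Z_n\|Z)$ is finite. The problem with noise was
studied by Bobkov and Marsiglietti \cite{BM1}, for i.i.d.\ summands and
$\E|X|^2<\infty$. They obtained \eqref{CLT} for compactly supported $f$, the
support being small unless $|v(t)|<1$ for all $t\neq0$. When $X_1$ is uniform
on $\{-1,1\}^d$, they showed, under integrability conditions on $f$ and
$\nabla f$, that \eqref{CLT} holds exactly when $f$ vanishes on
$\pi\Z^d\setminus\{0\}$. The discrete entropic CLT of Takano \cite{T} and of
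Gavalakis and Kontoyiannis \cite{GK} corresponds to i.i.d.\ lattice summands on
the line and a noise uniform on one cell of the lattice; see \cite{FL} for
R\'enyi divergences in that setting. For non-identically distributed summands
which all have finite entropy, Berry--Esseen bounds are given in \cite{BCG3}.

The following criterion makes no assumption on the noise, and none on the
summands beyond those stated above.

\begin{theorem}\label{T1}
The entropic CLT \eqref{CLT} holds if and only if $D(Z_n\|Z)<\infty$ for some
$n$, and
\begin{equation}\label{crit}
f(t)\,v_1(t)\cdots v_n(t)\to0\quad(n\to\infty)\qquad
\text{for every } t\neq0 .
\end{equation}
\end{theorem}

In the i.i.d.\ case, \eqref{crit} says that $f(t)=0$ whenever $|v(t)|=1$ and
$t\ne0$. Thus both results of \cite{BM1} are contained in Theorem \ref{T1},
and their regularity conditions are unnecessary. The hypothesis \eqref{UI}
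cannot be replaced by Lindeberg's condition, nor even by Lyapunov's
(Remark \ref{Lind}).

When \eqref{crit} fails, the entropies still converge. To describe the limit,
let
\begin{equation}\label{Lambda}
\Lambda=\Big\{t\in\R^d:\ \sum_{k=1}^\infty\big(1-|v_k(t)|^2\big)<\infty\Big\}.
\end{equation}
We will see that this is a discrete group. It is therefore generated by
linearly independent vectors $e_1,\dots,e_r$, where $0\le r\le d$. Define
\[
\bar x=\Big(\frac{\ip{e_1}{x}}{2\pi},\dots,\frac{\ip{e_r}{x}}{2\pi}\Big)
\bmod\Z^r\ \in\ \T^r=\R^r/\Z^r,\qquad x\in\R^d,
\]
let $U$ be uniform on $\T^r$, and put
\[
D_\Lambda(X)=\lim_{n\to\infty}D(\bar X+\bar S_n\|U).
\]
The sequence is non-increasing, and it vanishes if $r=0$. In the i.i.d.\ case
$\Lambda=\{t:|v(t)|=1\}$ and $\bar S_n$ is non-random, so that
$D_\Lambda(X)=D(\bar X\|U)$.

Below, $[X]$ is the coordinatewise integer part of $X$, and $H$ is the discrete
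Shannon entropy. We put $h=-\infty$ for distributions without a density.

\begin{theorem}\label{T2}
Let $H([X])<\infty$, and let $h(Z_n)>-\infty$ for some $n$. Then
$D_\Lambda(X)<\infty$ and
\begin{equation}\label{limit}
h(Z_n)\to h(Z)-D_\Lambda(X).
\end{equation}
In particular, for any $X$, either $D(Z_n\|Z)=\infty$ for all $n$, or
$D(Z_n\|Z)\to D_\Lambda(X)$.

The first assertion also holds for i.i.d.\ summands without moment
assumptions, provided that $(S_n-a_n)/b_n$ converges weakly, for some
$a_n\in\R^d$ and $b_n>0$, to a stable vector $Z$ not supported on a hyperplane.
In that case $Z_n=(X+S_n-a_n)/b_n$.
\end{theorem}

For example, if $X_k=\pm1$ and $X$ is uniform on an interval of length
$a\le2$, then $D(Z_n\|Z)\to\log(2/a)$. The condition $H([X])<\infty$ holds as
soon as $\E\log(1+|X|)<\infty$. For $X=0$ and $d=1$, stable limits were treated
in \cite{BCG2}.

We now turn to rates, for i.i.d.\ summands. Each $S_n$ then lies in one coset
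of the group $G=\{x\in\R^d:\bar x=0\}$. Call $X_1$ \emph{spread out} if the law
of some $S_n$ is not singular with respect to the Haar measure on this coset.
Every lattice distribution ($r=d$) is spread out. A weaker property is
Cram\'er's condition modulo $\Lambda$,
\begin{equation}\label{Cr}
\limsup_{{\rm dist}(t,\Lambda)\to\infty}|v(t)|<1,
\end{equation}
which is void for $r=d$. Put
$\gamma=\E\ip{X_1}{X_2}^3=\sum_{i,j,k}(\E X_{1,i}X_{1,j}X_{1,k})^2$.

\begin{theorem}\label{T3}
Let the $X_k$ be i.i.d.\ with $\E|X_1|^4<\infty$, and let $D(Z_m\|Z)<\infty$
for some $m$. Suppose that either
\begin{itemize}
\item[(i)] $X_1$ is spread out, or
\item[(ii)] \eqref{Cr} holds and $\int p_m(\log^+p_m)^2\,dx<\infty$.
\end{itemize}
Then
\[
D(Z_n\|Z)=D(\bar X\|U)+\frac1n\Big(\frac{\gamma}{12}
+\frac12\,\E\,\big|\E(X\,|\,\bar X)\big|^2\Big)+o\Big(\frac1n\Big).
\]
\end{theorem}

For $X=0$, the term $\gamma/(12n)$ was found by Bobkov, Chistyakov and G\"otze
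\cite{BCG1}, with a better remainder in low dimensions. We do not claim that
the integrability condition in (ii) is optimal. Condition \eqref{Cr}, however,
is exactly what is needed for a rate to hold for all noises with a bounded
density and finite second moment.

\begin{theorem}\label{T4}
Let the $X_k$ be i.i.d., and suppose that \eqref{Cr} fails. For any positive
$\ep_n\to0$ there is a noise $X$, with a bounded continuous density and finite
moments of all orders, such that $D(Z_n\|Z)\to0$, while $D(Z_n\|Z)\ge\ep_n$ for
all large $n$.
\end{theorem}

Several ingredients have a history. The periodized density of the noise appears
in the local limit theorem for Bernoulli sums in \cite[Section 7]{BM2}.
Subgroups modulo which the centered sums converge govern Dolgopyat's local
limit theorem \cite{Do}. The study of entropy differences for random walks by
means of the tail $\sigma$-field goes back to Derriennic, see \cite{De}. We use
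this idea to compare an arbitrary noise with one whose characteristic function
has small support, as in \cite{BM1}.

Section \ref{S2} collects preliminary facts, and the comparison is carried out
in Section \ref{S3}. Theorems \ref{T1}--\ref{T2} follow in Section \ref{S4}.
Section \ref{S5} contains estimates on a single coset of $G$, which lead to
Theorems \ref{T3}--\ref{T4} in Section \ref{S6}. In Section \ref{S7} we give
the sharp form of the bound $\limsup h(Z_n)\le h(X)+h(Z)$ from \cite{BM1}.

\section{General facts on entropy and characteristic functions}\label{S2}

Let $\mathcal H$ be the class of random vectors with $H([X])<\infty$. It is
closed under sums and dilations. If $X\in\mathcal H$, and $\xi$ is uniform on
$[0,1)^d$ and independent of $X$, then $h(X)=H([X])-D(X\|[X]+\xi)$ is well
defined in $[-\infty,\infty)$. For independent $X,Y\in\mathcal H$ with $h(X)$
finite, the two standard expressions for the mutual information between $Y$ and
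$X+Y$ give
\begin{equation}\label{MI}
h(X+Y)-h(X)=\int D(X+y\,\|\,X+Y)\,\P_Y(dy)\ \in[0,\infty).
\end{equation}

We write $\hat u(t)=\int e^{i\ip tx}u(x)\,dx$, and $g$ for the characteristic
function of $Z$. Positive constants $c,C$ may change from line to line. With
$X_k'$ an independent copy of $X_k$, put
\[
\Psi_n(t)=\sum_{k=1}^n\big(1-|v_k(t)|^2\big)
=2\sum_{k=1}^n\E\sin^2\frac{\ip t{X_k-X_k'}}2 .
\]
Since $|\sin(a-b)|\le|\sin a|+|\sin b|$, we have, for $0\le m<n$,
\begin{equation}\label{Psi}
\Psi_n(t-s)\le2\Psi_n(t)+2\Psi_n(s),\qquad
\prod_{k=m+1}^n|v_k(t)|^2\le e^{m-\Psi_n(t)} .
\end{equation}
Only the following properties of the summands are used in the proof of
\eqref{limit}.

\begin{lemma}\label{LA}
In both settings of Theorem \ref{T2} (with $a_n=0$, $b_n=\sqrt n$ in the first)
we have $b_n\to\infty$, and there are $\beta,\eta>0$ such that, for all large
$n$,
\begin{equation}\label{A}
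\E\,\Big|\frac{S_n-a_n}{b_n}\Big|^\beta\le C,\qquad
\Psi_n(t/b_n)\ge c|t|^\beta-C\quad\text{for } |t|\le\eta b_n .
\end{equation}
\end{lemma}

\begin{proof}
In the first setting, Taylor's formula gives
\[
\big|v_k(t)-1+\tfrac12|t|^2\big|\le
|t|^2\big(M|t|+\E|X_k|^21_{\{|X_k|>M\}}\big).
\]
Choose $M\ge1$ so that the supremum in \eqref{UI} is at most $1/8$. For
$|t|\le\eta=1/(8M)$ we get $\Psi_n(t)\ge\sum_{k\le n}(1-|v_k(t)|)\ge n|t|^2/4$.
So one may take $\beta=2$.

In the second setting, let $\alpha$ be the index of $Z$. By the classical
theory \cite{IL}, applied to one-dimensional projections, $0<|g(s)|<1$ for
$s\ne0$, the sequence $b_n$ is regularly varying with index $1/\alpha$, and the
moments of $(S_n-a_n)/b_n$ of order $\beta=\alpha/2$ are bounded. Moreover,
$m(1-|v(s/b_m)|^2)\to-2\log|g(s)|$ locally uniformly. Hence there is $m_0$ such
that, for $n\ge m\ge m_0$ and $1\le|s|\le2$,
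\[
1-|v(s/b_m)|^2\ge c/m,\qquad b_{m+1}\le2b_m,\qquad b_n/b_m\le2(n/m)^{1/\beta}.
\]
Let $\eta<1/b_{m_0}$ and $1\le|t|\le\eta b_n$. Take the least $m\ge m_0$ for
which $s=tb_m/b_n$ has $|s|\ge1$. Then $m_0<m\le n$ and $|s|\le2$. Therefore
$\Psi_n(t/b_n)\ge cn/m\ge c\,(|t|/4)^\beta$.
\end{proof}

By \eqref{Psi}, the set $\Lambda$ is a group. By \eqref{A}, it has no point
with $0<|t|\le\eta$, so it is discrete. The functions $e^{i\ip tx}$,
$t\in\Lambda$, depend on $\bar x$ only, and they are exactly the characters of
$\T^r$.

\section{Relative entropy along convolutions}\label{S3}

In this section we assume \eqref{A} with $b_n\to\infty$. All other random
vectors are independent of the sequence $(X_k)$. We show that, in the limit,
the sums retain information about their starting point only through the
projection to $\T^r$.

\begin{proposition}\label{Pinfo}
If $W$ has a density and $D(V\|W)<\infty$, then
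\[
\lim_{n\to\infty}D(V+S_n\|W+S_n)=
\lim_{n\to\infty}D(\bar V+\bar S_n\|\bar W+\bar S_n).
\]
\end{proposition}

Let $\mu_{m,n}$ be the law of $S_n-S_m$. For i.i.d.\ summands, the next lemma
is a variant of a theorem of Foguel \cite{F}.

\begin{lemma}\label{Lmix}
If $u\in L^1(\R^d)$ and $\hat u=0$ on $\Lambda$, then $\|u*\mu_{m,n}\|_1\to0$
as $n\to\infty$, for every $m$.
\end{lemma}

\begin{proof}
The functions $u$ satisfying the conclusion form a closed subspace of $L^1$,
so we may start with a standard approximation (cf.\ \cite{R}). Take a Schwartz
function $k$ such that $\hat k$ is compactly supported and equals $1$ near the
origin, and put $k_\delta(x)=\delta^dk(\delta x)$. Since $u*k_\delta\to u$ as
$\delta\to\infty$, we may assume that $\hat u$ has compact support. For each of
the finitely many $s\in\Lambda$ in this support, put
$k_{\delta,s}(x)=e^{-i\ip sx}k_\delta(x)$. As $\hat u(s)=0$,
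\[
\|u*k_{\delta,s}\|_1\le\int|u(y)|\,\|k(\cdot-\delta y)-k\|_1\,dy\to0
\qquad(\delta\to0).
\]
Replacing $u$ by $u-\sum_su*k_{\delta,s}$, we may thus assume that $\hat u$ is
supported on a compact set disjoint from $\Lambda$.

This set is a finite union of compact sets $K$ of diameter at most $\eta$. Fix
one of them, and let $t_n$ minimize $\Psi_n$ on $K$. The continuous functions
$\Psi_n$ increase to infinity on $K$, so $\Psi_n(t_n)\to\infty$ by Dini's
theorem. For $t\in K$, \eqref{Psi} gives $\Psi_n(t-t_n)\le4\Psi_n(t)$, whence
$\Psi_n(t)\ge\frac12\Psi_n(t_n)+\frac18\Psi_n(t-t_n)$. By \eqref{A},
\[
b_n^d\int_Ke^{-\Psi_n(t)}\,dt\le e^{-\Psi_n(t_n)/2}
\int_{|s|\le\eta b_n}e^{-\Psi_n(s/b_n)/8}\,ds\ \to\ 0 .
\]
Thus $b_n^{d/2}\|u*\mu_{m,n}\|_2\to0$, by \eqref{Psi} and Plancherel's theorem.
Finally, for any $T>0$,
\[
\|u*\mu_{m,n}\|_1\le C(Tb_n)^{d/2}\,\|u*\mu_{m,n}\|_2+
\int_{|x-a_n|>Tb_n}|u|*\mu_{m,n}\,dx .
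\]
By tightness, the last term tends to zero as $T\to\infty$, uniformly in $n$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{Pinfo}}]
Put $W_n=W+S_n$ and
\[
L=\frac{d\P_V}{d\P_W}(W),\qquad L_n=\E(L\,|\,W_n),\qquad
L_n'=\E(L\,|\,\bar W_n).
\]
The two relative entropies in question are $\E L_n\log L_n$ and
$\E L_n'\log L_n'$. Let $\mathcal T\supset\mathcal T'$ be the tail
$\sigma$-fields of $(W_n)$ and $(\bar W_n)$. By the independence of increments,
$L_n=\E(L\,|\,W_n,W_{n+1},\dots)$, and similarly for $L_n'$. These reverse
martingales converge, a.s.\ and in $L^1$, to $L_\infty=\E(L\,|\,\mathcal T)$
and $L'_\infty=\E(L\,|\,\mathcal T')$. Since
\[
-1/e\le L_n\log L_n\le\E(L\log L\,|\,W_n),
\]
the sequence $L_n\log L_n$ is uniformly integrable, and the same is true of
$L_n'\log L_n'$. It remains to show that $L_\infty=L'_\infty$.

Fix $m$, write $L_m-L_m'=\ell(W_m)$, and let $u$ be the product of $\ell$ and
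the density of $W_m$. For $t\in\Lambda$, the variable $e^{i\ip t{W_m}}$ is a
function of $\bar W_m$, so $\hat u(t)=0$. By Lemma \ref{Lmix},
\[
\E\,\big|\E(L_m-L_m'\,|\,W_n,W_{n+1},\dots)\big|=\|u*\mu_{m,n}\|_1\to0
\qquad(n\to\infty).
\]
Hence $L_\infty=\E(L_m\,|\,\mathcal T)=\E(L_m'\,|\,\mathcal T)$. Letting
$m\to\infty$, we get $L_\infty=\E(L_\infty'\,|\,\mathcal T)=L'_\infty$.
\end{proof}

\begin{corollary}\label{Ccomp}
Let $X,Y\in\mathcal H$ have finite entropies, and let $\bar Y$ be uniform. Then
$D_\Lambda(X)<\infty$ and
\[
h(Y+S_n)-h(X+S_n)\to D_\Lambda(X).
\]
\end{corollary}

\begin{proof}
Take $X$ and $Y$ independent, so that $\bar X+\bar Y+\bar S_n$ is uniform. By
\eqref{A}, $S_n\in\mathcal H$, and by \eqref{MI},
\[
h(X+Y+S_n)-h(X+S_n)=\int D(X+y+S_n\,\|\,X+Y+S_n)\,\P_Y(dy).
\]
The integrand does not exceed $D(X+y\|X+Y)$, which is $\P_Y$-integrable by
\eqref{MI}. By Proposition \ref{Pinfo}, it converges for $\P_Y$-almost all $y$
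to $\lim_nD(\bar X+\bar y+\bar S_n\|U)=D_\Lambda(X)$. So $D_\Lambda(X)$ is
finite and is the limit of the integrals. Interchanging $X$ and $Y$, we get
$h(X+Y+S_n)-h(Y+S_n)\to D_\Lambda(Y)=0$. Now subtract.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T2}}\label{S4}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Moving finitely many summands into the noise does not affect \eqref{A},
$\Lambda$ or $D_\Lambda$. So we may assume that $h(X)$ is finite.

Let $Y$ have a Schwartz density whose Fourier transform vanishes for
$|t|\ge\eta$, for instance a multiple of $|\hat\chi|^2$ with $\chi$ smooth and
supported near the origin. Then $\bar Y$ is uniform. By Corollary \ref{Ccomp},
it suffices to prove that $h(Y_n)\to h(Z)$ for $Y_n=(Y+S_n-a_n)/b_n$.

The characteristic functions of $Y_n$ tend to $g$ pointwise. By \eqref{Psi} and
\eqref{A} they are dominated by $Ce^{-c|t|^\beta}$. Hence the densities $q_n$
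of $Y_n$ are uniformly bounded and converge uniformly to the density of $Z$.
The inequality
\begin{equation}\label{elem}
a\log(1/a)\le as+e^{-s}\qquad(a,s\ge0)
\end{equation}
gives $q_n|\log q_n|\le(C+|x|^{\beta/2})\,q_n+e^{-|x|^{\beta/2}}$. Since
$\E|Y_n|^\beta$ is bounded, the integral of $q_n|\log q_n|$ over $|x|>T$ tends
to zero as $T\to\infty$, uniformly in $n$. Thus $h(Y_n)\to h(Z)$, which proves
\eqref{limit}.

In the normal setting, suppose that $D(Z_m\|Z)<\infty$. Then $Z_m$ has finite
entropy and finite second moment (cf.\ \cite[Section 3]{BM1}). Hence
$\E|X|^2<\infty$, and the assertion about $D$ follows from
\begin{equation}\label{Dh}
D(Z_n\|Z)=h(Z)-h(Z_n)+\frac1{2n}\,\E|X|^2 . \qedhere
\end{equation}
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
By Theorem \ref{T2}, we need to show that a finite $D_\Lambda(X)$ vanishes if
and only if \eqref{crit} holds. For $t\notin\Lambda$, \eqref{crit} is automatic.
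For $t\in\Lambda$, the products in \eqref{crit} are the Fourier coefficients of
the law of $\bar X+\bar S_n$. So $D_\Lambda(X)=0$ implies \eqref{crit}, by
Pinsker's inequality.

Conversely, assume \eqref{crit} and fix $m$ with
$D(\bar X+\bar S_m\|U)<\infty$. For $n\ge m$, the density of $\bar X+\bar S_n$
is $w_n=w_m*\bar\mu_{m,n}$, where $\bar\mu_{m,n}$ is the projection of
$\mu_{m,n}$. If $w$ is a Fej\'er mean of $w_m$, then $w*\bar\mu_{m,n}\to1$
uniformly, by \eqref{crit}. These means approximate $w_m$ in $L^1$, so
$w_n\to1$ in $L^1(\T^r)$. By Jensen's inequality,
$-1/e\le w_n\log w_n\le(w_m\log w_m)*\bar\mu_{m,n}$, and the functions on the
right are uniformly integrable. Hence $\int w_n\log w_n\to0$.
\end{proof}

\begin{remark}\label{Lind}
Theorem \ref{T1} is false if \eqref{UI} is replaced by Lyapunov's condition.
The example uses Erd\H os' argument for Bernoulli convolutions \cite{E}. Let
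$d=1$ and let $X$ be standard normal. Say that $X_k$ follows rule $j$ if
\[
v_k(t)=\exp\{-(1-\cos Nt)/N^2\},\qquad\text{where } N=2^{i-j}
\text{ for } 4^i<k\le4^{i+1}.
\]
Then $\E X_k=0$, $\E X_k^2=1$ and $\E X_k^4=3+N^2\le3+4^{-j}k$. If all but
finitely many summands follow rule $j$, the characteristic functions of $Z_n$
converge along $n=4^i$ to
\[
\exp\Big\{-3\cdot4^j\sum_{l\ge1}\big(1-\cos(2^{-l-j}t)\big)\Big\}.
\]
This function has the same positive value at all points $2\pi\,2^{j+m}$,
$m=0,1,\dots$, so the limit law has no density. By the lower semicontinuity of
relative entropy, $D(Z_{4^i}\|Z)\to\infty$.

We can therefore choose $0=n_0<n_1<\dots$ inductively as follows: the summand
$X_{n_{j-1}+1}$ is standard normal, and the next ones follow rule $j$ up to a
time $n_j$ at which $D(Z_{n_j}\|Z)\ge j$. All $D(Z_n\|Z)$ are finite, and the
normal summands ensure \eqref{crit}. Also $\E X_k^4=o(k)$, so
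$n^{-2}\sum_{k\le n}\E X_k^4\to0$. Yet $\limsup_nD(Z_n\|Z)=\infty$.
\end{remark}

\section{Bounds on relative entropy on cosets}\label{S5}

In this section the $X_k$ are i.i.d.\ with law $\mu$, $\E|X_1|^4<\infty$, and
\eqref{Cr} holds. Denote by $\lambda$ the Haar measure on $G$ and its
translates to the cosets of $G$, normalized by
\[
\int_{\R^d}u\,dx=\int_{\T^r}\Big(\int_{\{\bar x=\theta\}}u\,d\lambda\Big)
d\theta .
\]
The dual group of $G$ is $\R^d/\Lambda$, and we represent it by the cell
$B=\{t:|t|={\rm dist}(t,\Lambda)\}$. Since $|v|$ is continuous and
$\Lambda$-periodic, \eqref{Cr} is equivalent to
\begin{equation}\label{Cr2}
\sup\{|v(t)|:\ t\in B,\ |t|\ge\eta\}<1\qquad\text{for all }\eta>0 .
\end{equation}
If $X_1$ is spread out, this follows from the Riemann--Lebesgue lemma on $G$.

Let $V$ be independent of $(X_k)$, have a finite second moment, and have a
density $\rho$ with respect to $\lambda$ on some coset. Put
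$h_G(V)=-\int\rho\log\rho\,d\lambda$. Let $\lambda_n$ be the image under
$x\mapsto x/\sqrt n$ of the measure $n^{-d/2}\lambda$ on the coset of $V+S_n$,
and let $\rho_n$ be the density of $(V+S_n)/\sqrt n$ with respect to
$\lambda_n$. Define
\begin{equation}\label{J}
J_n(V)=\int\rho_n\log\frac{\rho_n}\varphi\,d\lambda_n
=\frac d2\log(2\pi en)-h_G(V+S_n)+\frac{\E|V|^2}{2n}.
\end{equation}
This is a convex functional of $\rho$, and
\begin{equation}\label{shift}
J_n(V)=J_n(V-\E V)+\frac{|\E V|^2}{2n}.
\end{equation}
Put $\omega_n=1/n$ if $X_1$ is spread out, and $\omega_n=1$ otherwise.

\begin{proposition}\label{PJ}
(a) For every $V$ as above,
$\liminf_n\,nJ_n(V)\ge\frac\gamma{12}+\frac12|\E V|^2$.

(b) There is $\ep>0$ such that, for every $M$ and all large $n$, all $V$ with
$\E V=0$ and $|V|\le M$ satisfy
\[
J_n(V)\le\frac\gamma{12n}+o\Big(\frac1n\Big)+
C\omega_n\,\E\,\log\rho(V)\,1_{\{\log\rho(V)>\ep n\}} .
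\]
\end{proposition}

In (b) and in the three lemmas below, the constants, the $o$-terms and the
threshold for $n$ may depend on $\mu$ and $M$, but not on $V$ or its coset.

We use the Plancherel and Poisson formulas on the scaled cosets
(cf.\ \cite{R}). For $u\in L^1(\lambda_n)$ and a Schwartz function $F$, they
read
\begin{align}
\int|u|^2d\lambda_n&=(2\pi)^{-d}\int_{\sqrt nB}
\Big|\int e^{i\ip tx}u\,d\lambda_n\Big|^2dt,\label{Pl}\\
\int e^{i\ip tx}F\,d\lambda_n&=\hat F(t)+
\sum_{s\in\sqrt n\Lambda,\ s\neq0}c_s\hat F(t+s),\qquad|c_s|=1.\label{Po}
\end{align}
In particular, uniformly over the cosets,
\begin{equation}\label{Riem}
\int F\,d\lambda_n=\int F\,dx+O(n^{-2}).
\end{equation}
Applying this to translates of $\varphi$, we see that unit balls have uniformly
bounded $\lambda_n$-measure. Hence $\int(1+|x|)^{-d-1}d\lambda_n\le C$.

The first Edgeworth correction is described by the polynomials
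\[
\kappa(t)=\frac16\,\E\,(i\ip t{X_1})^3,\qquad
Q(x)=\frac16\,\E\big(\ip x{X_1}^3-3|X_1|^2\ip x{X_1}\big).
\]
We have $\widehat{Q\varphi}=\kappa g$ and, by the orthogonality relations for
Hermite polynomials, $\int Q^2\varphi\,dx=\gamma/6$.

\begin{lemma}\label{Lloc}
There is $\ep>0$, depending only on $\mu$, with the following property. If
$\E V=0$, $|V|\le M$ and $\rho\le2e^{\ep n}$, then
$R_n=\rho_n-(1+Q/\sqrt n)\,\varphi$ satisfies, for large $n$ and all $T\ge1$,
\[
\int R_n^2\,d\lambda_n\le\frac C{n^2},\qquad
\int_{|x|>T}|x|^2|R_n|\,d\lambda_n\le\frac C{Tn}+o\Big(\frac1n\Big).
\]
\end{lemma}

\begin{proof}
Write $\rho_n=\rho_n'+\rho_n''$, where $\rho_n'$ is the contribution of the
event $\max_{k\le n}|X_k|\le\sqrt n$. By independence and the finiteness of the
fourth moment,
\begin{equation}\label{big}
\int|x|^2\rho_n''\,d\lambda_n\le\E\,|V+S_n|^21_{\{|X_1|>\sqrt n\}}
\le\E\,(Cn+|X_1|^2)\,1_{\{|X_1|>\sqrt n\}}=o(1/n).
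\end{equation}
Let $f_V$ be the characteristic function of $V$. The Fourier transform of
$\rho_n'\lambda_n$ is the entire function
\[
F_n(z)=f_V(z/\sqrt n)\,\tilde v(z)^n,\qquad
\tilde v(z)=\E\,e^{i\ip z{X_1}/\sqrt n}\,1_{\{|X_1|\le\sqrt n\}},
\]
where $\ip\cdot\cdot$ is extended bilinearly to $\C^d$.

First let $|{\rm Im}\,z|\le1$ and $|z|\le2\eta\sqrt n$, with $\eta>0$ small. We
expand the exponential up to order three. Removing the truncation from the term
of order $j\le3$ costs at most $|z|^jn^{-2}\,\E|X_1|^4$, so
\[
\tilde v(z)=1-\frac{\ip zz}{2n}+\frac{\kappa(z)}{n^{3/2}}
+O\Big(\frac{1+|z|^4}{n^2}\Big).
\]
If $\eta=\eta(\mu)$ is small and $n$ is large, it follows that
$\tilde v(z)^n=g(z)\,e^{\zeta}$, where
\[
\zeta=\frac{\kappa(z)}{\sqrt n}+O\Big(\frac{1+|z|^4}n\Big),\qquad
|\zeta|\le1+\frac{|z|^2}4 .
\]
Also $|g(z)|\le e^{1-|z|^2/2}$ and $f_V(z/\sqrt n)=1+O(|z|^2/n)$. Using
$|e^\zeta-1-\zeta|\le|\zeta|^2e^{|\zeta|}$, we find that
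$E_n=F_n-(1+\kappa/\sqrt n)\,g$ satisfies
$|E_n(z)|\le Cn^{-1}(1+|z|^8)\,e^{-|z|^2/4}$. By Cauchy's estimates, for every
multi-index $\nu$,
\[
|\partial^\nu E_n(t)|\le C_\nu\,n^{-1}e^{-|t|^2/8},\qquad
t\in\R^d,\ |t|\le\eta\sqrt n .
\]

Next consider the set of $t\in\sqrt nB$ with $|t|>\eta\sqrt n$. By \eqref{Cr2},
both $|v(t/\sqrt n)|$ and $|\tilde v(t)|$ are bounded there, for large $n$, by
some $q=q(\mu)\in(0,1)$. All partial derivatives of $\tilde v$ are bounded by
$1$ on $\R^d$. By Plancherel's formula,
$\int_B|\partial^\nu f_V|^2dt\le C_\nu\int\rho^2d\lambda\le2C_\nu e^{\ep n}$.
By Leibniz' rule, the integral of $|\partial^\nu F_n|^2$ over our set is
therefore at most $C_\nu\,n^{2|\nu|+d/2}q^{2n}e^{\ep n}$. This is exponentially
small for $\ep=\log(1/q)$, and so is the contribution of the Gaussian part of
$E_n$. Altogether,
$\int_{\sqrt nB}|\partial^\nu E_n|^2dt\le C_\nu n^{-2}$.

For $t\in\sqrt nB$ and $s\in\sqrt n\Lambda$, we have
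$|t+s|\ge\max(|t|,|s|/2)$. Hence, for $F=x^\nu(1+Q/\sqrt n)\varphi$, the sum in
\eqref{Po} is exponentially small in $L^2(\sqrt nB)$. Now \eqref{Pl} shows that
$R_n'=R_n-\rho_n''$ satisfies
\[
\int|x^\nu R_n'|^2\,d\lambda_n\le C_\nu n^{-2}\qquad\text{for all }\nu .
\]
By the Cauchy--Schwarz inequality, $\int|x|^3|R_n'|\,d\lambda_n\le C/n$.
Together with \eqref{big}, this gives the second bound. The first one follows
from the same argument with real $z$, with $\nu=0$, and with $v(z/\sqrt n)$ in
place of $\tilde v(z)$.
\end{proof}

\begin{lemma}\label{Lup}
Under the assumptions of Lemma \ref{Lloc},
$J_n(V)\le\frac\gamma{12n}+o(\frac1n)$.
\end{lemma}

\begin{proof}
The function $\Phi(u)=(1+u)\log(1+u)-u$, $u\ge-1$, is non-negative. By
\eqref{Riem},
\begin{equation}\label{JPhi}
J_n(V)=\int\Phi\Big(\frac{\rho_n}\varphi-1\Big)\varphi\,d\lambda_n+O(n^{-2}),
\end{equation}
uniformly over all $V$, bounded or not. We have $\Phi(u)\le u^2/2+|u|^3$ and
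$\Phi(u)\le2|u|\log(1+|u|)$. Let $0<\delta<1$. Using the first bound when
$|b|\le\delta|a|$ and the second otherwise, we get
\[
\Phi(a+b)\le\tfrac12(1+\delta)^2a^2+8|a|^3+8\delta^{-2}|b|\log(1+|b|).
\]
With $a=Q/\sqrt n$ and $b=R_n/\varphi$, this yields
\[
J_n(V)\le(1+\delta)^2\frac\gamma{12n}+O(n^{-3/2})+
8\delta^{-2}\int|R_n|\log\Big(1+\frac{|R_n|}\varphi\Big)d\lambda_n .
\]
The logarithm is at most $|R_n|/\varphi$, and also at most
$|R_n|+\log(1/\varphi)$. We use these bounds for $|x|\le T$ and $|x|>T$,
respectively. By Lemma \ref{Lloc}, the last integral does not exceed
$C_Tn^{-2}+C/(Tn)+o(1/n)$. Multiply by $n$, and let $n\to\infty$,
$T\to\infty$ and $\delta\to0$, in this order.
\end{proof}

Large values of $\rho$ are handled by a cruder estimate.

\begin{lemma}\label{Lcrude}
If $|V|\le M$, then $J_n(V)\le C\omega_n\big(n+\E\log^+\rho(V)\big)$ for large
$n$.
\end{lemma}

\begin{proof}
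For $\omega_n=1$, use \eqref{J} and
$h_G(V+S_n)\ge h_G(V)\ge-\E\log^+\rho(V)$.

If $X_1$ is spread out, we apply a binomial decomposition, as in \cite{BCG1}.
For some $m$ we have $\mu^{*m}=\mu_0+\mu_1$, where $\mu_1\geq0$, and
$\mu_0\ne0$ is a positive measure with a bounded $\lambda$-density. Expand
$\mu^{*n}=(\mu_0+\mu_1)^{*k}*\mu^{*(n-km)}$ with $k=[n/(2m)]$. The terms with at
most one factor $\mu_0$ have total mass $s_n=O(e^{-cn})$. By Fourier inversion
and \eqref{Cr2}, the sum of the other terms has a density bounded by
$C\int_B|\hat\mu_0|^2|v|^{n/2}dt\le Cn^{-d/2}$. By the concavity of entropy,
\[
h_G(V+S_n)\ge(1-s_n)\Big(\frac d2\log n-C\Big)-s_n\,\E\log^+\rho(V),
\]
and the claim follows from \eqref{J}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{PJ}}]
(a) By \eqref{shift}, we may assume that $\E V=0$. The characteristic function
of $(V+S_n)/\sqrt n$ is then $(1+\kappa/\sqrt n)\,g+O(1/n)$, locally uniformly.
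If $\psi$ is a real Schwartz function with compactly supported $\hat\psi$, it
follows that
\[
\int\psi\rho_n\,d\lambda_n=\int\psi\,(1+Q/\sqrt n)\,\varphi\,dx+O(1/n).
\]
Integrate the inequality
$\rho_n\log(\rho_n/\varphi)\ge\rho_n(1+s)-\varphi e^s$ with $s=\psi/\sqrt n$.
By \eqref{Riem},
\[
nJ_n(V)\ge\int\Big(\psi Q-\frac12\psi^2\Big)\varphi\,dx+O(n^{-1/2}).
\]
Such $\psi$ are dense in $L^2(\varphi\,dx)$, and we let $\psi\to Q$.

(b) Put $A=\{\log\rho(V)>\ep n\}$, $b=\P(A)$ and $I=\E\log\rho(V)1_A$, so that
$\ep nb\le I$. If $b>1/2$, then $n\le2I/\ep$ and
$\E\log^+\rho(V)\le\ep n+I\le3I$, and Lemma \ref{Lcrude} suffices. If $b=0$,
apply Lemma \ref{Lup}.

Let $0<b\le1/2$, and let $V'$ and $V''$ have the conditional laws of $V$ given
$A^c$ and $A$. Then $J_n(V)\le(1-b)J_n(V')+bJ_n(V'')$. The density of $V'$ is
at most $2e^{\ep n}$, and $|\E V'|\le2Mb$. By \eqref{shift} and Lemma \ref{Lup}
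(with $2M$ in place of $M$),
\[
J_n(V')\le\frac\gamma{12n}+o\Big(\frac1n\Big)+\frac{2M^2b^2}n ,
\]
and the last term is at most $C\omega_nI$. By Lemma \ref{Lcrude} and
\eqref{elem} with $s=n$,
\[
bJ_n(V'')\le C\omega_n\big(nb+I+b\log(1/b)\big)\le C\omega_n(I+e^{-n}).
\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{T3}--\ref{T4}}\label{S6}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
Replacing $X$ by $X+S_m$ changes neither $D(\bar X\|U)$ nor
$\E(X\,|\,\bar X)$, because $\bar S_m$ is non-random and $\E S_m=0$. Dividing
$X+S_n$ by $\sqrt{n-m}$ instead of $\sqrt n$ changes the relative entropy by
\[
\frac{m\,(nd+\E|X|^2)}{2n(n-m)}-\frac d2\log\frac n{n-m}=O(n^{-2}).
\]
So we may assume that $X$ has a density $p$ with $\E(\log^+p(X))^j<\infty$,
where $j=1$ in case (i) and $j=2$ in case (ii).

Write $J_n(X\,|\,\cdot\,)$ for the value of $J_n$ at a conditional law of $X$.
Given $\bar X=\theta$, the vector $X$ has $\lambda$-density $p/w(\theta)$ on its
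coset, where $w$ is the density of $\bar X$. By the chain rule, $h(X+S_n)$ is
the sum of $-D(\bar X\|U)$ and the mean conditional $h_G$-entropy of $X+S_n$.
Thus \eqref{Dh} and \eqref{J} give
\[
D(Z_n\|Z)=D(\bar X\|U)+\E\,J_n(X\,|\,\bar X).
\]
By \eqref{JPhi}, $J_n\ge-Cn^{-2}$. Hence Fatou's lemma and Proposition
\ref{PJ}(a) give the required lower bound.

For the upper bound, fix $M\ge1$ and let $N\in\Z^d$ be the integer point
nearest to $X/M$. Let $w(\theta,k)$ be the density of $(\bar X,N)$ on
$\T^r\times\Z^d$. The conditional law of $X$ given $(\bar X,N)$ is supported on
a set of diameter at most $M\sqrt d$, and its density at the point $X$ is
$\xi=p(X)/w(\bar X,N)$. We have
\[
\log^+\xi\le\log^+p(X)+|N|+\log^+\frac{e^{-|N|}}{w(\bar X,N)} .
\]
The last fraction has expectation at most $\sum_ke^{-|k|}<\infty$, and
$\E|N|^2<\infty$. Thus $\E(\log^+\xi)^j<\infty$, which in both cases implies
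\[
\omega_n\,\E\,\log\xi\,1_{\{\log\xi>\ep n\}}=o(1/n).
\]
By convexity, $\E J_n(X\,|\,\bar X)\le\E J_n(X\,|\,\bar X,N)$. So \eqref{shift}
and Proposition \ref{PJ}(b) yield
\[
\limsup_{n\to\infty}\,n\,\E J_n(X\,|\,\bar X)\le
\frac\gamma{12}+\frac12\,\E\,\big|\E(X\,|\,\bar X,N)\big|^2 .
\]
Let $M\to\infty$ through the integers. The events $\{N=0\}$ increase to the
whole space, and on them
\[
\E(X\,|\,\bar X,N)=\frac{\E(X1_{\{N=0\}}\,|\,\bar X)}{\P(N=0\,|\,\bar X)} .
\]
Hence $\E(X\,|\,\bar X,N)\to\E(X\,|\,\bar X)$ a.s. The squares of these vectors
are dominated by the uniformly integrable family $\E(|X|^2\,|\,\bar X,N)$, so
the convergence also holds in $L^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
Choose $n_1<n_2<\dots$ such that $\sqrt{2\ep_n}+e^{-n/2}\le2^{-j-2}$ for
$n\ge n_j$. Since \eqref{Cr} fails and $|v|$ is $\Lambda$-periodic, there are
points $t_j\in B$ with
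\[
|t_j|\ge|t_{j-1}|+1\quad(t_0=0),\qquad|v(t_j)|^{n_{j+1}}\ge1/2 .
\]
Let $q$ be a Schwartz probability density such that $\hat q$ vanishes on
$\Lambda\setminus\{0\}$ and for $|t|\ge1$. Put
\[
p(x)=q(x)\Big(1+\sum_{j\ge1}2^{-j}\cos\ip{t_j}x\Big).
\]
Then $p$ is continuous, $0\le p\le2q$, $\hat p=\hat q$ on $\Lambda$, and
$\hat p(t_j)=2^{-j-1}$. So $p$ is a probability density. If $X$ has this
density, then $D(Z_n\|Z)\to0$ by Theorem \ref{T1}. For $n_j\le n<n_{j+1}$,
compare the characteristic functions of $Z_n$ and $Z$ at $\sqrt n\,t_j$. By
Pinsker's inequality,
\[
\sqrt{2D(Z_n\|Z)}\ge\|p_n-\varphi\|_1\ge
2^{-j-1}|v(t_j)|^n-e^{-n/2}\ge\sqrt{2\ep_n}. \qedhere
\]
\end{proof}

\section{Entropy bounds}\label{S7}

Finally we drop \eqref{UI} and the independence of the summands, and return to
the setting of \cite[Theorem 5.3]{BM1}. Let $X$ have a density and a finite
second moment, and let $\{X\}=X-[X]$ be its fractional part. The chain rule
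gives $h(X)=h(\{X\})+H([X]\,|\,\{X\})$, so that
\[
h(\{X\})\le\min\{h(X),0\}.
\]
The next statement therefore improves the bound
$\limsup h(Z_n)\le h(X)+h(Z)$ of \cite{BM1}.

\begin{theorem}
Let $(X_n)$ be a sequence of random vectors in $\Z^d$, independent of $X$.
Suppose that, for each $k\le d$, their $k$-th coordinates are uncorrelated and
have variance one. Then
\[
\limsup_{n\to\infty}h(Z_n)\le h(\{X\})+h(Z).
\]
There is a sequence $(X_n)$ for which equality holds for every such $X$ of
finite entropy.
\end{theorem}

\begin{proof}
By the same chain rule, $h(X+S_n)\le h(\{X\})+H([X]+S_n)$. Each coordinate of
$[X]+S_n$ has variance $n+O(1)$. An integer-valued variable of variance
$\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$, see
\cite[Lemma 5.2]{BM1}. By subadditivity,
$H([X]+S_n)\le\frac d2\log(2\pi en)+O(1/n)$, which proves the inequality.

For equality, let the $X_n$ be i.i.d., with independent centered Poisson
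coordinates of variance one. Then $\Lambda=2\pi\Z^d$ and
$D_\Lambda(X)=-h(\{X\})$, and Theorem \ref{T2} applies.
\end{proof}

\end{document}
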